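\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Hyperplane Separation by Induction on Edges for\\ Multidimensional Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multidimensional mean-payoff game, player~1 must keep the long-run average weight non-negative in each of $k$ dimensions. Chatterjee and Velner proved two algorithmic theorems about such objectives by hyperplane separation. We give short proofs of both.
(1)~Finite-state games can be solved in pseudo-polynomial time for fixed $k$. An induction on the number of edges removes the choices of player~2, so that a separating hyperplane is needed only for the cycles of a graph. The exponent of $k\cdot n\cdot W$ in the time bound drops from $k^2+2k+1$ to $k^2-1$, where $n$ is the number of vertices and $W$ bounds the weights.
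(2)~Pushdown graphs can be solved in polynomial time for arbitrary $k$ and binary weights. We reduce the problem to explicit linear programs of polynomial size.
\end{abstract}

\section{Introduction}

This paper gives simpler proofs of the results that Chatterjee and Velner~\cite{CV} obtained with their hyperplane separation technique. We recall the problem and the existing proofs, and then describe what changes.

\Head{Mean-payoff games in several dimensions.}
Two players move a token forever along the edges of a graph. Each edge carries a vector of $k$ integers, which may record the gain or loss of $k$ resources. Player~1 wins if no resource has a negative long-run average. The graph is either finite or, to model recursive programs, the configuration graph of a pushdown system.

\Head{Previous results.}
Finite-state games are coNP-complete when $k$ is part of the input~\cite{VCDHRR}. The two theorems that concern us are the following.
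\begin{enumerate}
\item \emph{(Finite-state games).}
With $n$ vertices, $m$ edges and weights bounded by $W$, the winning set of player~1 can be computed in time $O(n^2\cdot m\cdot k\cdot W\cdot(k\cdot n\cdot W)^{k^2+2k+1})$~\cite[Theorem~1]{CV}.
The proof starts from memoryless winning strategies in one-dimensional games. It combines them, in the manner of Blackwell~\cite{Bla}, into a strategy that steers the average weight to the origin, and analyses this strategy by estimating Euclidean norms. Further lemmas bound the normal vectors using memoryless strategies of player~2, remove two assumptions on the graph, and treat attractors. The technique was later extended to energy games~\cite{JLS,CJLS}.

\item \emph{(Pushdown graphs).}
The one-player problem on pushdown graphs is in polynomial time~\cite[Theorem~3]{CV}.
The proof studies cones of pumpable pairs of paths and arrives at a linear program with exponentially many constraints. Its separation oracle is built by extending the one-dimensional pushdown algorithm of~\cite{CV12}.
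\end{enumerate}

\Head{Our contributions.}
We prove both theorems without using any lemma of~\cite{CV,CV12}.
\begin{enumerate}
\item \emph{(Finite-state games, Theorem~\ref{thm:finite}).}
The algorithm is essentially that of~\cite{CV}, and the new part is its correctness proof. The statement to be proved is that if player~1 wins from \emph{all} vertices for every small non-negative combination of the dimensions, then she wins from \emph{all} vertices in the multidimensional game. In this form it yields to a direct induction. The hypothesis survives when choices of player~2 are deleted, the conclusion survives when they are put back, and the base case is Farkas' lemma for the cycles of a graph. The argument needs no determinacy theorem, memoryless strategies, norm estimates, attractors or assumptions on the graph. As in~\cite{CV}, a one-dimensional solver is called as a black box.

\item \emph{(Pushdown graphs, Theorem~\ref{thm:pushdown}).}
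We count how often each production of a grammar is used, instead of listing pumpable pairs. This gives linear programs of polynomial size, and neither an oracle nor the one-dimensional case is needed.
\end{enumerate}

\Head{Origin of the ideas.}
Splitting the edges at a vertex and interleaving two plays is the method of Gimbert and Zielonka~\cite{GZ} and Kopczy\'nski~\cite{Kop} for obtaining memoryless strategies. The closest work to our first proof is the coNP bound of Velner et al.~\cite{VCDHRR}. They use Kopczy\'nski's theorem to make player~2 memoryless, and they solve graphs by repeating cycles more and more often. We apply these two ideas to the separation statement itself, where both take only a few lines to prove. Lemma~\ref{lem:small} is a standard determinant bound; \cite{CV} uses a similar one from~\cite{Pap}. In the second proof, the use of local minima and of increasing pumping follows~\cite{CV12,CV}. The flow equations of a grammar are classical~\cite{Esp}, and the decomposition of a flow into pumps (Lemma~\ref{lem:pumps}) can be found in~\cite{BDG}.

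\section{Finite-State Multidimensional Mean-Payoff Games}

We fix the definitions and the standard results that we use. We then prove the separation statement (Lemma~\ref{lem:main}) and derive the algorithm from it.

\Head{Game graphs, plays and strategies.}
A \emph{game graph} $G=((V,E),(V_1,V_2))$ is a finite directed graph with $n$ vertices and $m$ edges. Every vertex has an outgoing edge, and $V$ is partitioned into the vertices $V_1$ of player~1 and $V_2$ of player~2. A \emph{play} is an infinite path, in which the owner of the current vertex chooses the next edge. A \emph{strategy} for player~1 assigns a next edge to every finite path that ends in $V_1$. We write $G[U]$ for the subgraph induced by $U\subseteq V$.

\Head{Objectives.}
Let $w:E\to\Z^k$ be a weight function whose entries have absolute value at most $W$, where $W\geq1$. A finite sequence of edges $\rho$ has length $|\rho|$ and total weight $w(\rho)$, with coordinates $w_i(\rho)$. Vectors are compared coordinatewise. An infinite sequence of edges is \emph{good for $w$} if its prefixes $\rho$ satisfy $\liminf_{|\rho|\to\infty} w_i(\rho)/|\rho|\geq 0$ for every $i$. Equivalently, for every $\epsilon>0$ there is a constant $K$ such that
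\begin{equation}\label{eq:good}
w_i(\rho)\geq-\epsilon\cdot|\rho|-K\qquad\text{for all prefixes $\rho$ and all dimensions $i$.}
\end{equation}
The \emph{winning set} $\Win(G,w)$ consists of the vertices from which player~1 has a strategy under which all plays are good for $w$. For $\lambda\in\Z^k$, the one-dimensional weight function $w\cdot\lambda$ maps $e$ to the inner product $w(e)\cdot\lambda$.

Two facts are immediate from~\eqref{eq:good}. Adding or removing a finite prefix does not affect goodness. If $\lambda\geq\vec0$, then a play that is good for $w$ is good for $w\cdot\lambda$.

\Head{Standard results.}
Let $A$ be a rational matrix and $b$ a rational vector. We use the following; see~\cite[Chapters~7 and~8]{Sch} for the first two.
\begin{itemize}
\item \emph{(Farkas' lemma).} If the system $Ax\leq b$, $x\geq\vec0$ has no solution, then some rational $y\geq\vec0$ satisfies $y^TA\geq\vec0$ and $y^Tb<0$.
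\item \emph{(Vertices).} If the system has a solution, then it has one at which as many linearly independent constraints are tight as there are variables.
\item \emph{(One dimension).} For $k=1$, the set $\Win(G,w)$ can be computed in time $O(n\cdot m\cdot W)$~\cite{BCDGR}. Here, as in~\cite{CV}, arithmetic operations have unit cost.
\end{itemize}

\subsection{Hyperplane separation by induction}

\noindent{\em Notation.}
Let $M=(k\cdot n\cdot W)^{k-1}$ and $\Lambda=\{0,1,\dots,M\}^k$. The first lemma shows that the normal vectors in $\Lambda$ suffice for the weights of simple cycles.

\begin{lem}\label{lem:small}
Let $\mathcal C\subseteq\{-nW,\dots,nW\}^k$. Suppose that for every $\lambda\in\Lambda$ some $c\in\mathcal C$ satisfies $c\cdot\lambda\geq0$. Then there are $c_1,\dots,c_r\in\mathcal C$, with $r\geq1$ and repetitions allowed, such that $c_1+\dots+c_r\geq\vec0$.
\end{lem}
\begin{proof}
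Suppose that the system
\[
\lambda\geq\vec0,\qquad c\cdot\lambda\leq-1\quad\text{for all }c\in\mathcal C
\]
has a solution. Then it has a solution $\lambda^*$ with $B\lambda^*=b$, where $B$ is a nonsingular $k\times k$ matrix whose rows are unit vectors or members of $\mathcal C$, and $b\in\{0,-1\}^k$. Since $|\det B|\geq1$, the vector $\lambda=|\det B|\cdot\lambda^*$ is also a solution. By Cramer's rule, $\lambda_i$ is the absolute value of the determinant of $B$ with column $i$ replaced by $b$. It is therefore an integer between $0$ and $k!\cdot(nW)^{k-1}\leq M$. Thus $\lambda\in\Lambda$, contrary to the hypothesis.

Hence the system has no solution. Farkas' lemma gives rationals $y_c\geq0$, not all zero, with $\sum_c y_c\cdot c\geq\vec0$. Clearing denominators proves the claim.
\end{proof}

Moving between cycles may cost weight. The next lemma says that this cost vanishes if the cycles are repeated more often in each round.

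\begin{lem}\label{lem:rounds}
Let $\rho_0,\rho_1,\dots$ be finite sequences of edges. Suppose there is a constant $K$ such that $j\leq|\rho_j|\leq K\cdot j$ and $w_i(\rho_j)\geq-K$ for all $j\geq1$ and all $i$. Then $\rho_0\rho_1\rho_2\cdots$ is good for $w$.
\end{lem}
\begin{proof}
We may drop $\rho_0$. A prefix that ends within $\rho_j$ then has length at least $j\cdot(j-1)/2$, and weight at least $-K\cdot j-K\cdot j\cdot W$ in every dimension.
\end{proof}

We now prove the separation statement.

\begin{lem}\label{lem:main}
Let $G$ be a game graph with at most $n$ vertices and weights bounded by $W$. If $\Win(G,w\cdot\lambda)=V$ for every $\lambda\in\Lambda$, then $\Win(G,w)=V$.
\end{lem}
\begin{proof}
We use induction on the number of edges, keeping $n$, $W$ and $\Lambda$ fixed. Let $v$ be any vertex.

\smallskip\noindent\emph{Case 1: every vertex of player~2 has only one outgoing edge.}
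Then it suffices to find a good path from $v$. Let $S$ be a strongly connected component that is reachable from $v$ and that no edge leaves.

Let $\lambda\in\Lambda$. By hypothesis, some infinite path in $S$ is good for $w\cdot\lambda$. Its prefix of length $t$ decomposes into at least $t/n-1$ simple cycles and fewer than $n$ other edges. If every simple cycle $C$ in $S$ had $w(C)\cdot\lambda\leq-1$, this prefix would have weight at most $-t/n+O(1)$ under $w\cdot\lambda$, and the path would not be good. So some simple cycle $C$ in $S$ has $w(C)\cdot\lambda\geq0$.

By Lemma~\ref{lem:small}, there are simple cycles $C_1,\dots,C_r$ in $S$, with $r\geq1$, whose weights have a non-negative sum. Fix a starting vertex $u_i$ on each $C_i$, a path $\rho_0$ from $v$ to $u_1$, and paths $p_i$ from $u_i$ to $u_{i+1}$, where $u_{r+1}=u_1$. For $j\geq1$ put
\[
\rho_j=C_1^{\,j}\,p_1\,C_2^{\,j}\,p_2\cdots C_r^{\,j}\,p_r .
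\]
Then $j\leq|\rho_j|=O(j)$ and $w(\rho_j)\geq w(p_1)+\dots+w(p_r)$. By Lemma~\ref{lem:rounds}, the path $\rho_0\rho_1\rho_2\cdots$ is good.

\smallskip\noindent\emph{Case 2: some vertex $u$ of player~2 has at least two outgoing edges.}
Partition these edges into non-empty sets $E_a$ and $E_b$. For $x\in\{a,b\}$, let $G_x$ be the game graph in which $u$ keeps only the edges in $E_x$. Deleting choices of player~2 preserves the hypothesis. By induction, player~1 therefore has strategies $\tau_a$ and $\tau_b$ that win for $w$ from $v$ in $G_a$ and from $u$ in $G_b$, respectively.

To play in $G$ from $v$, she distributes the edges of the play between two paths. The path $\pi_a$ starts at $v$ and follows $\tau_a$, and the path $\pi_b$ starts at $u$ and follows $\tau_b$. At all times one path is \emph{active} and ends at the current vertex, while the other ends at $u$. Initially both have length zero and $\pi_a$ is active.
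\begin{itemize}
\item At a vertex other than $u$, the next edge is appended to the active path $\pi_x$. If the vertex belongs to player~1, she chooses this edge by applying $\tau_x$ to $\pi_x$.
\item At $u$, both paths end at $u$. If player~2 chooses an edge in $E_x$, it is appended to $\pi_x$, which becomes the active path.
\end{itemize}
Fix a resulting play and $\epsilon>0$. In the limit, each of $\pi_a$ and $\pi_b$ is finite or good, so both satisfy~\eqref{eq:good} for some $K$. The first $t$ edges of the play form a prefix of $\pi_a$ and a prefix of $\pi_b$ of total length $t$. Their total weight is thus at least $-\epsilon\cdot t-2K$ in every dimension, and the play is good.
\end{proof}

\Head{Algorithm.}
Start with $U:=V$. While some $\lambda\in\Lambda$ satisfies $\Win(G[U],w\cdot\lambda)\neq U$, set $U:=\Win(G[U],w\cdot\lambda)$. Return $U$.

\Head{Correctness.}
Call a set \emph{closed} if each of its player-1 vertices has a successor in the set, and each of its player-2 vertices has all its successors in the set. Since goodness ignores finite prefixes, a play that follows a winning strategy visits only winning vertices. In particular, the winning set of any game is closed. A closed subset of $G[U]$ is closed in $G$ whenever $U$ is. So $U$ remains closed throughout, and $G[U]$ is a game graph in which player~2 keeps all his choices.

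Let $Z=\Win(G,w)$. The inclusion $Z\subseteq U$ is an invariant. Indeed, a winning strategy from a vertex of $Z$ keeps the play in $Z\subseteq U$. It therefore wins in $G[U]$ for $w$, and hence for every $w\cdot\lambda$ with $\lambda\in\Lambda$.

On termination, Lemma~\ref{lem:main} gives $\Win(G[U],w)=U$. As player~2 cannot leave $U$, we get $U\subseteq Z$. Hence the algorithm returns $Z$.

\Head{Complexity.}
The loop condition is tested at most $n+1$ times. Each test solves at most $|\Lambda|=(M+1)^k\leq3\cdot M^k$ one-dimensional games, where the inequality uses $M\geq k$. Their weights are bounded by $k\cdot M\cdot W$, so each takes time $O(n\cdot m\cdot k\cdot M\cdot W)$. Since $M^{k+1}=(k\cdot n\cdot W)^{k^2-1}$, we have proved the following theorem, which implies~\cite[Theorem~1]{CV}.

\begin{thm}\label{thm:finite}
Given a game graph $G$ with $n$ vertices and $m$ edges, and a $k$-dimensional weight function $w$ bounded by $W$, the set $\Win(G,w)$ can be computed in time
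$O\big(n^2\cdot m\cdot k\cdot W\cdot(k\cdot n\cdot W)^{k^2-1}\big)$.
\end{thm}

\section{Multidimensional Mean-Payoff Objectives on Pushdown Graphs}

We now decide whether a pushdown graph has a good path. The number of dimensions is arbitrary, and weights are written in binary.

\Head{Overview of the solution.}
The paths that return to a given state and top symbol form a context-free language. A good path yields limit frequencies for the productions of its grammar, and these satisfy a linear program. Conversely, a solution of the program decomposes into pumps, which take the place of the cycles in Case~1 above.

\Head{Weighted pushdown systems.}
A \emph{weighted pushdown system} has a finite set of states $Q$ with an initial state $q_0$, a finite stack alphabet $\Gamma$, a set of edges $E$, and weights $w:E\to\Z^k$. An edge $(q,\gamma,q',\mathit{com})$ is enabled in state $q$ when $\gamma$ is on top of the stack. It moves to $q'$ and executes $\mathit{com}$, which is $\mathit{skip}$, $\mathit{pop}$ or $\mathit{push}(\delta)$ with $\delta\in\Gamma$. The initial configuration has state $q_0$ and a stack holding only a symbol $\bot$, which is never pushed or popped. The \emph{head} of a configuration is the pair of its top symbol and its state. Let $h_0=(\bot,q_0)$.

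\Head{Non-decreasing paths.}
A finite path is \emph{non-decreasing} if the stack height never falls below its initial value. Its edges can be replayed from any configuration with the same initial head, and lead to the same final head. Let $L(g,h)\subseteq E^*$ be the set of edge sequences of non-decreasing paths from head $g$ to head $h$. Then $L(h,h)$ contains the empty word and is closed under concatenation. A head $h$ is \emph{reachable} if $L(h_0,h)\neq\emptyset$.

\Head{The grammar.}
We use the usual translation into a context-free grammar with terminals $E$. Write $g\xrightarrow{e}g'$ if the skip or push edge $e$ turns head $g$ into head $g'$. The productions are
\[
\begin{array}{ll}
B_{g,g}\to\varepsilon; & \\
B_{g,h}\to e\,B_{g',h} & \text{for a skip edge } g\xrightarrow{e}g';\\
B_{g,h}\to e\,B_{g',h'}\,e'\,B_{g'',h} & \text{for a push edge } g\xrightarrow{e}g' \text{ and a pop edge $e'$ enabled at $h'$,}\\
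 & \text{where $g''$ has the stack symbol of $g$ and the target state of $e'$;}\\
N_{g,h}\to B_{g,h}; & \\
N_{g,h}\to B_{g,g'}\,e\,N_{g'',h} & \text{for a push edge } g'\xrightarrow{e}g''.
\end{array}
\]
The nonterminal $B_{g,h}$ generates the paths of $L(g,h)$ that end at their initial height: split such a path after its first edge and, if that edge is a push, at the matching pop. The nonterminal $N_{g,h}$ generates $L(g,h)$: split a path at its last visit to the initial height.

Let $\mathcal G_h$ be this grammar with start symbol $N_{h,h}$, restricted to the nonterminals that occur in some derivation of a terminal word from $N_{h,h}$. The reachable heads and the grammars $\mathcal G_h$ are computable in polynomial time by the standard emptiness test for grammars.

\Head{The linear program.}
For a production $p$, let $|p|$ and $w(p)$ be the number and the total weight of the terminals on its right side. Let $\Delta_X(p)$ be the number of occurrences of the nonterminal $X$ on the right side of $p$, minus one if $X$ is the left side. The program $\LP_h$ has a variable $x_p\geq0$ for each production of $\mathcal G_h$, and the constraints
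\begin{align}
\textstyle\sum_p x_p\cdot\Delta_X(p)&=0\qquad\text{for every nonterminal }X,\label{eq:flow}\\
\textstyle\sum_p x_p\cdot|p|&=1,\label{eq:length}\\
\textstyle\sum_p x_p\cdot w(p)&\geq\vec0.\label{eq:weight}
\end{align}
A \emph{pump} is a derivation $X\Rightarrow^*aXb$ with $a,b\in E^*$.

\begin{lem}\label{lem:pumps}
If non-negative integers $x_p$ satisfy~\eqref{eq:flow}, then there are finitely many pumps that together use each production $p$ exactly $x_p$ times.
\end{lem}
\begin{proof}
Take $x_p$ copies of each production $p$. By~\eqref{eq:flow}, for every $X$ we can match the copies with left side $X$ bijectively with the occurrences of $X$ on the right sides of copies. Make each copy a child of the copy that contains its matched occurrence. Every copy has exactly one parent, so every connected component contains exactly one cycle. Cut one link on that cycle. The component becomes a derivation tree with exactly one unexpanded nonterminal, and this nonterminal is the left side of the root. The tree is therefore a pump.
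\end{proof}

\begin{prop}\label{prop:lp}
There is a good infinite path from the initial configuration if and only if $\LP_h$ is feasible for some reachable head $h$.
\end{prop}
\begin{proof}
Suppose first that $\LP_h$ is feasible and $h$ is reachable. Scale a rational solution to integers and apply Lemma~\ref{lem:pumps}. We obtain pumps $X_i\Rightarrow^*a_iX_ib_i$ for $1\leq i\leq r$, with $\sum_i|a_ib_i|\geq1$ and $\sum_iw(a_ib_i)\geq\vec0$. By the definition of $\mathcal G_h$, there are terminal words $c_i,d_i,f_i$ with $N_{h,h}\Rightarrow^*c_iX_id_i$ and $X_i\Rightarrow^*f_i$. Hence for every $j\geq1$ the word
\[
\rho_j=(c_1\,a_1^j\,f_1\,b_1^j\,d_1)\cdots(c_r\,a_r^j\,f_r\,b_r^j\,d_r)
\]
belongs to $L(h,h)$. We have $j\leq|\rho_j|=O(j)$ and $w(\rho_j)\geq\sum_iw(c_if_id_i)$. For any $\rho_0\in L(h_0,h)$, the sequence $\rho_0\rho_1\rho_2\cdots$ is a path from the initial configuration, and it is good by Lemma~\ref{lem:rounds}.

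Conversely, consider a good path from the initial configuration. Call a position a \emph{local minimum} if the stack is never lower at a later position. For each $t$, a position of least height among those after $t$ is a local minimum. So there are infinitely many local minima, and infinitely many of them have the same head $h$, which is reachable. The segments from the first of these to the later ones are words $z_1,z_2,\ldots\in L(h,h)$. They satisfy $|z_j|\to\infty$ and $\liminf_j w_i(z_j)/|z_j|\geq0$ for every $i$.

Let $y^j_p$ count the uses of $p$ in a derivation of $z_j$ in $\mathcal G_h$. Then $\sum_py^j_p\cdot\Delta_X(p)$ is $-1$ for the start symbol and $0$ for all other $X$. Moreover, $\sum_py^j_p\cdot|p|=|z_j|$ and $\sum_py^j_p\cdot w(p)=w(z_j)$. Thus the non-negative vectors $y^j/|z_j|$ satisfy~\eqref{eq:flow}--\eqref{eq:weight} up to errors that tend to zero. If $\LP_h$ were infeasible, the certificate given by Farkas' lemma would also rule out all sufficiently small errors. Hence $\LP_h$ is feasible.
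\end{proof}

There are at most $|Q|\cdot|\Gamma|$ programs $\LP_h$, each of polynomial size, and linear feasibility is decidable in polynomial time~\cite[Chapter~13]{Sch}. This proves~\cite[Theorem~3]{CV}.

\begin{thm}\label{thm:pushdown}
For weighted pushdown systems with any number of dimensions and binary weights, the existence of a good infinite path from the initial configuration is decidable in polynomial time.
\end{thm}

\Head{Concluding remarks.}
Both theorems rest on Farkas' lemma and on repeating cycles or pumps in growing rounds. The second player adds only the interleaving step of Lemma~\ref{lem:main}. That induction serves to identify the winning set; the strategy it builds may track exponentially many paths, and the algorithm never constructs it. Any one-dimensional solver can be used in Theorem~\ref{thm:finite}, including the recent strongly polynomial ones (see~\cite{Com}). The hardness results of~\cite{CV} and its results on modular strategies do not follow from the theorems proved here, and we have not revisited them.

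\end{document}
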